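\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage[all]{xy}

\swapnumbers
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\numberwithin{equation}{section}

\newcommand{\nsubsection}{
\par\refstepcounter{equation}\medskip\noindent{\bf\theequation. }}

\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbG}{{\mathbb G}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Mat}{\operatorname{M}}
\newcommand{\ed}{\operatorname{ed}}
\newcommand{\trdeg}{\operatorname{trdeg}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Proj}{\operatorname{Proj}}
\newcommand{\lra}{\longrightarrow}

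\begin{document}

\title[Hilbert polynomials and essential dimension]{On Hilbert
polynomials and the essential dimension of the generic hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We give a short proof of the theorem of Berhuy and
Reichstein on the essential dimension of the generic hypersurface of
degree $d$ in $\bbP^{n-1}$. The lower bound, previously derived from
Karpenko's incompressibility theorem, is obtained from an elementary
congruence for Hilbert polynomials.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A change of coordinates can often reduce the number of independent
coefficients in an equation. For example, a quadratic form in $n$
variables has $n(n+1)/2$ coefficients, but only $n$ remain once it is
diagonalized. The smallest number that can be reached without enlarging
the field of coefficients is called the {\em essential dimension};
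cf.~\cite{bf}. A form of degree $d$ in $n$ variables has
$N = \binom{n+d-1}{d}$ coefficients, so the generic hypersurface
$H_{n,d}$ of degree $d$ in $\bbP^{n-1}$ depends on $N-1$ ratios. Since
$\PGL_n$ has dimension $n^2-1$, one might expect the essential dimension
$\ed(H_{n,d})$ to be $N - n^2$. In general it is larger. (We work over
an algebraically closed field $k$ of characteristic zero; the precise
definition is in Section~\ref{prel.ed}.)

Berhuy and Reichstein~\cite[Theorem 1.1]{br} found the excess in the
case where $\gcd(n,d)$ is a prime power. They first identify it with the
canonical dimension of the group $\GL_n/\mu_d$. To compute this number,
they compare the generic torsor with an arbitrary one, pass to generic
splitting fields, and use the existence of division algebras of
prescribed degree and exponent. The decisive input is then a theorem of
Karpenko~\cite[Theorem 2.1]{karpenko2}: the Brauer-Severi variety of a
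division algebra of prime power degree is incompressible, i.e., all of
its rational self-maps are dominant. Reichstein and
Vistoli~\cite[Proposition 3.4]{rv} later recast the first step in terms
of gerbes; they take the value of the canonical dimension
from~\cite{br}. The proofs of Karpenko's theorem known to us combine Chow
groups with Quillen's computation of the $K$-theory of Brauer-Severi
varieties (see~\cite{karpenko1}, \cite{karpenko2}, \cite{km}), with
Steenrod operations (see~\cite[Section 7.2]{merkurjev2}), or with motivic
decompositions (see~\cite{karpenko3}). For algebras of prime degree one
can also use Euler characteristics; see~\cite{zainoulline},
\cite{haution}.

In this paper we prove the lower bound on $\ed(H_{n,d})$ directly, using
only standard facts about Hilbert polynomials. A change of coordinates
depending on a form $\phi$ is a matrix $f(\phi)$. We consider the ideal
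$I$ generated by the entries of
\[ y \, f(\phi \cdot y) \, , \]
where $y$ is a matrix of variables and $\phi \cdot y$ is the transform
of $\phi$ by $y$. The group $\SL_n$ preserves $I$ and has no non-trivial
characters. This imposes congruences on the Hilbert functions of the
powers of $I$. These congruences force many entries of
$y \, f(\phi \cdot y)$ to be algebraically independent, and a dimension
count finishes the proof. No Chow groups, $K$-theory, torsors or division
algebras appear in this argument.

Several of the underlying ideas come from earlier work. The plan of
controlling the multidegrees of a rational map modulo a prime $p$ is
Karpenko's. Our Lemma~\ref{lem.div} is a numerical substitute for his
result that, on the Brauer-Severi variety of a $p$-primary division
algebra, cycles of positive codimension have degree divisible by $p$;
see~\cite[Proposition 2.1.1]{karpenko1}. Reading multidegrees off a
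bigraded Hilbert polynomial goes back to van der Waerden~\cite{vdw}.
The divisibility of ranks in Lemma~\ref{lem.rank} is an elementary
instance of the principle behind Merkurjev's index formula;
see~\cite{merkurjev1}, \cite[Theorem 4.4]{km}. The passage from $f$ to
$y \mapsto y \, f(\phi \cdot y)$ is used, for a different purpose,
in~\cite[Section 5]{br}.

In Sections~\ref{sect.div} and~\ref{sect.indep} we establish a criterion
for algebraic independence, and in Section~\ref{sect.lower} we deduce the
lower bound from it. The upper bound, which is the easier half, is proved
in Section~\ref{sect.upper} by a condensed version of the argument
in~\cite{br}. It uses textbook facts about central simple algebras and
the classical fact that a general hypersurface has no non-trivial linear
automorphisms. Together the two bounds give the theorem of Berhuy and
Reichstein in full.

\begin{thm} \label{thm.main}
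Let $n \ge 1$ and $d \ge 3$, with $(n,d)$ different from $(2,3)$, $(2,4)$
and $(3,3)$. Assume that $\gcd(n,d) = p^j$, where $p$ is a prime and
$j \ge 0$, and write $n = p^i n_0$ with $n_0$ prime to $p$. Then
\[ \ed(H_{n,d}) = \binom{n+d-1}{d} - n^2 +
\begin{cases} 0, & \text{if $j = 0$,} \\
p^i - 1, & \text{if $j \ge 1$.} \end{cases} \]
\end{thm}

The same criterion also yields Karpenko's theorem, over any field. We
explain this in Section~\ref{sect.bs}, which is not needed for
Theorem~\ref{thm.main}.

\section{Notation and preliminaries}

Let $V$ be the $k$-vector space of forms of degree $d$ in
$x = (x_1, \dots, x_n)$, so that $\dim V = N$, and let $X = \bbP(V)$.
For $\phi \in V$ and a matrix $y \in \Mat_n$ we write $\phi \cdot y$ for
the form $\phi(yx)$. Its coefficients are linear in $\phi$ and
homogeneous of degree $d$ in $y$. We have
$(\phi \cdot y) \cdot z = \phi \cdot (yz)$; in particular, $\GL_n$ acts
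on $V$ and $\PGL_n$ acts on $X$, both on the right. The facts recalled in
Sections~\ref{prel.free} and~\ref{prel.csa} play no role in the lower
bound.

\nsubsection {\bf Essential dimension.}
\label{prel.ed}
The generic hypersurface $H_{n,d}$ is the generic point
$\eta \in X(k(X))$. Its essential dimension is the least value of
$\trdeg_k L$, taken over the fields $k \subset L \subset k(X)$ such that
$\eta \cdot g \in X(L)$ for some $g \in \GL_n(k(X))$.

Clearing denominators turns $g$ into a matrix $f$ whose entries are
homogeneous polynomials on $V$ of a common degree, with $\det f \ne 0$.
Let $Z_f \subset X$ be the closure of the image of the rational map
$[\phi] \mapsto [\phi \cdot f(\phi)]$. The smallest field over which the
point $\eta \cdot g$ is defined is $k(Z_f)$. Hence,
\begin{equation} \label{e.ed}
\ed(H_{n,d}) = \min_f \, \dim Z_f \, .
\end{equation}
One gets the same number if $k(X)$ is replaced by $k(V)$ in the
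definition. Indeed, a rational map $V \dashrightarrow \GL_n$ can be
restricted to a general affine hyperplane in $V$, and such a hyperplane
is identified with an open subset of $X$.

\nsubsection {\bf Finite differences.}
\label{prel.diff}
For $h \in \bbQ[a]$ set $(Th)(a) = h(a+1)$ and $\Delta = T - 1$. For
$h \in \bbQ[a,b]$ we denote the difference operators in the two variables
by $\Delta_a, \Delta_b$ and the partial derivatives by
$\partial_a, \partial_b$. Each of these lowers the total degree. If $h$
has total degree $\le u+v$, then $\Delta_a^v \Delta_b^u h$ and
$\partial_a^v \partial_b^u h$ are the same constant, namely $u! \, v!$
times the coefficient of $a^v b^u$.

\nsubsection {\bf Hilbert polynomials.}
\label{prel.hilb}
Let $K$ be any field. We will use the following standard facts;
see~\cite[Section 4.1]{bh} for (i) and (ii), and~\cite{vdw} or the
survey~\cite{tv} for (iii).

\smallskip
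(i) Let $M$ be a finitely generated graded module over a polynomial ring
in $N$ variables over $K$. For large $c$, $\dim_K M_c$ is given by a
polynomial $h_M(c)$ of degree $< N$, and $\Delta^{N-1} h_M = \rank M$.

\smallskip
(ii) Let $S \ne K$ be a graded domain, generated over $S_0 = K$ by
finitely many elements of degree $1$. For large $b$, $\dim_K S_b$ is
given by a polynomial of degree $\trdeg_K(S) - 1$.

\smallskip
(iii) Let $B$ be a bigraded commutative algebra, generated over
$B_{0,0} = K$ by finitely many elements of bidegrees $(1,0)$ and $(0,1)$.
There exist $P \in \bbQ[a,b]$ and $b_0 \ge 1$ such that
$\dim_K B_{a,b} = P(a,b)$ for all $a, b \ge b_0$.

\nsubsection {\bf Generically free actions.}
\label{prel.free}
If $d \ge 3$ and $(n,d)$ is not $(2,3)$, $(2,4)$ or $(3,3)$, then $\PGL_n$
acts on $X$ {\em generically freely}, i.e., with trivial stabilizers on a
dense open subset. For $n \ge 4$ this is due to Matsumura and
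Monsky~\cite{mm}; see~\cite[Section 1]{poonen} for all $n \ge 3$
and~\cite[p.~231]{pv} for $n = 2$. For $n = 1$ there is nothing to prove.

A variety with a generically free action of a linear algebraic group $G$
has a $G$-invariant dense open subset $U$ which is the total space of a
$G$-torsor $U \lra U/G$; see~\cite[Theorem 4.7]{bf}.

\nsubsection {\bf Central simple algebras.}
\label{prel.csa}
Let $E$ be a field. The following facts can be found
in~\cite[Chapters 2, 4 and 5]{gs}.

\smallskip
(i) A $\PGL_n$-torsor over $E$ determines a central simple $E$-algebra
$A$ of degree $n$. The torsor has a point over an extension $L/E$ if and
only if $L$ splits $A$. The Brauer class $[A]$ is the image of the torsor
under the connecting map $H^1(E, \PGL_n) \lra H^2(E, \bbG_m)$.

\smallskip
(ii) We have $A \simeq \Mat_{n/r}(D)$, where $D$ is a division algebra.
Its degree $r$, called the index of $A$, has the same prime divisors as
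the order of $[A]$.

\smallskip
(iii) The Brauer-Severi variety of $D$ is an $E$-variety of dimension
$r-1$. It has an $L$-point if and only if $L$ splits $A$.

\section{A divisibility lemma}
\label{sect.div}

In this section and the next, $p$ is a prime and $q > 1$ is a power
of $p$.

\begin{lem} \label{lem.div}
Let $s$ be a positive integer not divisible by $q$, and let
$h \in \bbQ[a]$ have degree $< s$. Suppose that for every sufficiently
large integer $a$ the value $h(a)$ is an integer, and that this integer
is divisible by $q$ if $p \nmid a$. Then the integer $\Delta^{s-1} h$ is
divisible by $p$.
\end{lem}

\begin{proof} Since $(1-T)^s h = 0$, we have
\begin{equation} \label{e.recurrence}
\sum_{u=0}^s (-1)^u \binom{s}{u} h(a+u-1) = 0 \, .
\end{equation}
The terms with $u \equiv 1 \pmod p$ add up to $(\theta h)(a)$, where
\[ \theta = \sum_{\substack{1 \le u \le s \\ u \equiv 1 \; (\mathrm{mod} \; p)}}
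(-1)^u \binom{s}{u} T^{u-1} \in \bbZ[T] \, . \]
We claim that $q$ divides $(\theta h)(a)$ for all large $a$. If
$p \nmid a$, then each term of~\eqref{e.recurrence} with
$u \equiv 1 \pmod p$ is divisible by $q$. If $p \mid a$, then each of the
other terms is divisible by $q$. The claim follows in both cases.

The polynomial $\theta$ has degree $< s$, and it is non-zero modulo $q$
because its constant term is $-s$. Substituting $T = 1 + \Delta$, we can
thus write
\[ \theta = \lambda_0 + \lambda_1 \Delta + \dots +
\lambda_{s-1} \Delta^{s-1} \, , \]
where the integers $\lambda_v$ are not all divisible by $q$. Let $v$ be
the least index with $q \nmid \lambda_v$. Using the claim and the
equation $\Delta^s h = 0$, we obtain, for large $a$,
\[ 0 \equiv (\Delta^{s-1-v} \theta h)(a) \equiv
\lambda_v \, \Delta^{s-1} h \pmod q \, . \]
Hence, $\Delta^{s-1} h$ is not invertible modulo $q$, as desired.
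\end{proof}

\section{A criterion for algebraic independence}
\label{sect.indep}

\begin{prop} \label{prop.indep}
Let $K$ be a field and $R = K[y_1, \dots, y_\ell]$, where $q \mid \ell$.
Let $I \subset R$ be a non-zero ideal generated by forms
$\psi_1, \dots, \psi_t$ of the same degree $m$. Suppose that

\smallskip
(a) $m$ is prime to $p$, and

\smallskip
(b) $q$ divides $\dim_K (I^b)_a$ whenever $b \ge 1$ and $p \nmid a$.

\smallskip
\noindent
Then $\trdeg_K K(\psi_1, \dots, \psi_t) \ge q$.
\end{prop}

Here $(I^b)_a$ is the space of forms of degree $a$ in the $b$th power
of $I$.

\begin{proof} Grade $S = K[\psi_1, \dots, \psi_t]$ so that the generators
have degree $1$. Then $(I^b)_{a+mb} = R_a S_b$ for $a, b \ge 0$. Applying
Section~\ref{prel.hilb}(iii) to the Rees algebra
$\bigoplus_{a,b \ge 0} R_a S_b$, we obtain a polynomial $P$ such that
\[ P(a,b) = \dim R_a S_b \quad \text{for $a, b \ge b_0$.} \]
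It suffices to show that $P$ has degree $\ge q-1$ in $b$. Indeed, this
then remains true when $a$ is given a suitable fixed value $\ge b_0$.
Since
\[ P(a,b) \le \dim R_a \cdot \dim S_b \, , \]
the Hilbert polynomial of $S$ has degree $\ge q-1$, and the proposition
follows from Section~\ref{prel.hilb}(ii).

As $S_b \ne 0$, we have, for $a, b \ge b_0$,
\[ \binom{a+\ell-1}{\ell-1} = \dim R_a \le P(a,b) \le \dim R_{a+mb}
= \binom{a+mb+\ell-1}{\ell-1} \, . \]
Letting $(a,b)$ go to infinity along rays in the positive quadrant, we
see that $P$ has total degree $\le \ell - 1$. Letting $a$ go to infinity
with $b$ fixed, we see that $\partial_a^{\ell-1} P = 1$. The polynomial
$h(a,b) = P(a - mb, b)$ has the same two properties, and
\[ h(a,b) = \dim (I^b)_a \quad
\text{for $b \ge b_0$ and $a \ge mb + b_0$.} \]
For $0 \le u \le q-1$ consider the constants
\[ \delta_u = \partial_a^{\ell-1-u} \partial_b^u h
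= \Delta_a^{\ell-1-u} \Delta_b^u h \, ; \]
cf. Section~\ref{prel.diff}. We know that $\delta_0 = 1$.

Suppose $0 < u < q$. Then $s = \ell - u$ is positive and is not divisible
by $q$. The polynomial $(\Delta_b^u h)(a, b_0) \in \bbQ[a]$ has degree
$< s$ and is an integer linear combination of
$h(a,b_0), \dots, h(a, b_0+u)$. By (b) it satisfies the hypotheses of
Lemma~\ref{lem.div}. We conclude that $\delta_u$ is an integer divisible
by $p$.

Finally, $P(a,b) = h(a+mb, b)$, so that by the chain rule
\[ \partial_a^{\ell-q} \partial_b^{q-1} P
= \sum_{u=0}^{q-1} \binom{q-1}{u} m^{q-1-u} \delta_u
\equiv m^{q-1} \pmod p \, . \]
By (a) this integer is non-zero. Thus $P$ has degree $\ge q-1$ in $b$, as
required.
\end{proof}

\begin{example} Condition (a) cannot be dropped. Take $p = q = \ell = 2$
and $I = (y_1^2)$. Then $\dim (I^b)_a = \max \{ 0, a - 2b + 1 \}$ is even
for odd $a$, but $K(y_1^2)$ has transcendence degree $1$.
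\end{example}

\begin{remark} The numbers $\partial_a^{\ell-1-u} \partial_b^u P$ are the
projective degrees of the rational map $(\psi_1 : \dots : \psi_t)$;
see, e.g.,~\cite{cid}. This interpretation, which we do not use, is the
link between the above proof and Karpenko's.
\end{remark}

\section{A lower bound}
\label{sect.lower}

In this section $n$ and $d$ are arbitrary positive integers. Let $f$ be
an $n \times n$-matrix of homogeneous polynomials of degree $e$ on $V$,
with $\det f \ne 0$. Define
\[ \Phi \colon V \times \Mat_n \lra \Mat_n \, , \quad
\Phi(\phi, y) = y \, f(\phi \cdot y) \, . \]
The entries $\Phi_{uv}$ are homogeneous of degree $e$ in $\phi$ and of
degree $m = 1 + de$ in $y$. Since $\Phi(\phi, 1) = f(\phi)$, we have
$\det \Phi \ne 0$. Let $K = k(V)$, let $R$ be the polynomial ring over
$K$ in the $n^2$ entries of $y$, and let $I \subset R$ be the ideal
generated by the $\Phi_{uv}$.

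\begin{lem} \label{lem.rank}
Let $p$ be a prime dividing $d$, and let $q$ be a power of $p$ dividing
$n$. Then $q$ divides $\dim_K (I^b)_a$ whenever $b \ge 1$ and $p \nmid a$.
\end{lem}

\begin{proof} Let $g \in \SL_n$ act on $V \times \Mat_n$ by
$(\phi, y) \mapsto (\phi \cdot g^{-1}, gy)$. This action does not change
$\phi \cdot y$, and therefore
\[ \Phi(\phi \cdot g^{-1}, gy) = g \, \Phi(\phi, y) \, . \]
Consequently, the bihomogeneous ideal $J \subset k[V \times \Mat_n]$
generated by the $\Phi_{uv}$ is $\SL_n$-invariant.

Fix $a$ and $b$ as in the statement. Let $M_c$ be the space of elements
of $J^b$ of degree $c$ in $\phi$ and degree $a$ in $y$. This is a
finite-dimensional representation of $\SL_n$. Since $\SL_n$ has no
non-trivial characters, all of its elements act on $M_c$ with
determinant $1$. Let $\omega \in k$ be a primitive $q$th root of unity.
The scalar matrix $\omega$ lies in $\SL_n$, and the corresponding
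substitution $(\phi, y) \mapsto (\omega^{-d} \phi, \omega y)$ multiplies
every element of $M_c$ by $\omega^{a - dc}$. Thus $q$ divides
$(a - dc) \dim_k M_c$. As $a - dc$ is prime to $p$, we see that
\[ \text{$q$ divides $\dim_k M_c$ for every $c$.} \]
Now $M = \bigoplus_c M_c$ is a graded submodule of the finitely generated
$k[V]$-module $k[V] \otimes_k k[\Mat_n]_a$, and
$M \otimes_{k[V]} K = (I^b)_a$. By Section~\ref{prel.hilb}(i),
\[ \dim_K (I^b)_a = \rank M = \Delta^{N-1} h_M \, . \]
The right hand side is an integer linear combination of the numbers
$\dim_k M_c$, and the lemma follows.
\end{proof}

\begin{prop} \label{prop.lower}
Let $q$ be a divisor of $n$ which is either $1$ or a power of a prime $p$
dividing $d$. Then $\ed(H_{n,d}) \ge N - n^2 + q - 1$.
\end{prop}

\begin{proof} By~\eqref{e.ed} it is enough to bound $\dim Z_f$ for every
$f$ as above. First note that at least $q$ of the entries $\Phi_{uv}$ are
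algebraically independent over $K$. For $q = 1$ this holds because $\Phi$
is non-zero and homogeneous of positive degree in $y$. For $q > 1$ it is
Proposition~\ref{prop.indep} with $\ell = n^2$: condition (a) holds
because $m = 1 + de$, and condition (b) is Lemma~\ref{lem.rank}. In other
words, the image of the morphism
\[ V \times \Mat_n \lra V \times \Mat_n \, , \quad
(\phi, y) \mapsto (\phi, \Phi(\phi, y)) \]
has dimension $\ge N + q$.

On the other hand, let $C \subset V$ be the affine cone over $Z_f$. It
contains $\phi \cdot f(\phi)$ for general $\phi$, and hence for every
$\phi$. Therefore
\[ \phi \cdot \Phi(\phi, y) = (\phi \cdot y) \cdot f(\phi \cdot y)
\in C \, . \]
Thus our morphism takes the dense open subset $\det \Phi \ne 0$ into
\[ \{ (\phi, g) \in V \times \GL_n \; | \; \phi \cdot g \in C \} \, . \]
This variety is isomorphic to $C \times \GL_n$ via
$(\phi, g) \mapsto (\phi \cdot g, g)$. We conclude that
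$N + q \le \dim Z_f + 1 + n^2$, as claimed.
\end{proof}

\begin{remark} Proposition~\ref{prop.lower} also applies to the pairs
$(2,4)$ and $(3,3)$ excluded from Theorem~\ref{thm.main}. It gives
$\ed(H_{2,4}) \ge 2$ and $\ed(H_{3,3}) \ge 3$. Both bounds are sharp;
see~\cite[Proposition 16.2]{br}, where they are obtained by separate
arguments involving stabilizers.
\end{remark}

\section{An upper bound}
\label{sect.upper}

\begin{prop} \label{prop.upper}
Let $n'$ be the largest divisor of $n$ all of whose prime factors divide
$d$. If the $\PGL_n$-action on $X$ is generically free, then
$\ed(H_{n,d}) \le N - n^2 + n' - 1$.
\end{prop}

\begin{proof} Choose $U \subset X$ as in Section~\ref{prel.free}. The
field $E = k(U/\PGL_n) \subset k(X)$ has transcendence degree $N - n^2$
over $k$. The generic fiber $U_E$ of $U \lra U/\PGL_n$ is a
$\PGL_n$-torsor over $E$. Let $A \simeq \Mat_{n/r}(D)$ be the associated
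algebra, as in Section~\ref{prel.csa}.

We claim that $r$ divides $n'$. Let $\widetilde{U}$ be the preimage of
$U$ in $V \setminus \{ 0 \}$. A scalar matrix $t$ acts on $V$ by $t^d$.
Hence, $\GL_n/\mu_d$ acts on $\widetilde{U}$, and $\widetilde{U} \lra U$
is a torsor for the subgroup $\bbG_m/\mu_d \simeq \bbG_m$. It follows
that $\widetilde{U} \lra U/\PGL_n$ is a $\GL_n/\mu_d$-torsor, so that the
class of $U_E$ lifts to $H^1(E, \GL_n/\mu_d)$. Comparing the connecting
maps for the two rows of
\[ \xymatrix{
1 \ar[r] & \bbG_m \ar[r] \ar[d]_{t \mapsto t^d} & \GL_n \ar[r] \ar[d]
& \PGL_n \ar[r] \ar@{=}[d] & 1 \\
1 \ar[r] & \bbG_m \ar[r] & \GL_n/\mu_d \ar[r] & \PGL_n \ar[r] & 1 ,} \]
we obtain $d \, [A] = 0$. By Section~\ref{prel.csa}(ii), every prime
factor of $r$ divides $d$. Since $r$ divides $n$, the claim follows.

The generic point $\eta$ is a $k(X)$-point of $U_E$. Thus $k(X)$ splits
$A$, and the Brauer-Severi variety of $D$ has a $k(X)$-point. Let $L$ be
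the residue field of the image of this point. Then
$E \subset L \subset k(X)$, $\trdeg_E L \le r-1$, and $L$ splits $A$.
Hence, $U_E$ has an $L$-point $\xi$. Since $\xi$ and $\eta$ are
$k(X)$-points of the same torsor, $\xi = \eta \cdot g$ for some
$g \in \PGL_n(k(X))$, and $g$ lifts to $\GL_n(k(X))$. We conclude that
\[ \ed(H_{n,d}) \le \trdeg_k L \le N - n^2 + r - 1
\le N - n^2 + n' - 1 \, . \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Here $n' = 1$ if $j = 0$, and $n' = p^i$ if $j \ge 1$. In both cases
Proposition~\ref{prop.lower} applies with $q = n'$ and gives
$\ed(H_{n,d}) \ge N - n^2 + n' - 1$. By Section~\ref{prel.free} the
$\PGL_n$-action on $X$ is generically free, so
Proposition~\ref{prop.upper} gives the opposite inequality.
\end{proof}

\section{Brauer-Severi varieties}
\label{sect.bs}

We end by deducing~\cite[Theorem 2.1]{karpenko2}, in the form used
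in~\cite{br}, from Proposition~\ref{prop.indep}.

\begin{cor}[Karpenko] \label{cor.karpenko}
Let $E$ be any field, and let $Y$ be the Brauer-Severi variety of a
central division $E$-algebra $D$ of degree $q = p^i > 1$. Then every
rational map $\psi \colon Y \dashrightarrow Y$ over $E$ is dominant.
\end{cor}

\begin{proof} Choose a finite Galois extension $K/E$ which splits $D$,
and write $Y_K = \Proj R$, where $R = K[y_1, \dots, y_q]$. The action of
$\sigma \in \operatorname{Gal}(K/E)$ on $Y_K$ is induced by a
$\sigma$-semilinear graded automorphism $\tau_\sigma$ of $R$. On $R_a$ we
have $\tau_\sigma \tau_\rho = c_{\sigma,\rho}^a \, \tau_{\sigma\rho}$,
where $c$ is a $2$-cocycle representing $\pm [D]$. A $K$-subspace of
$R_a$ which is invariant under every $\tau_\sigma$ is therefore a module
over the crossed product algebra of $c^a$, and its dimension over $K$ is
divisible by the index of $D^{\otimes a}$. If $p \nmid a$, this index
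is $q$.

Write $\psi = (\psi_1 : \dots : \psi_q)$, where the $\psi_u \in R_m$ have
no common factor. Let $F \colon R_1 \lra R_m$ be the $K$-linear map
taking $y_u$ to $\psi_u$. Since $\psi$ is defined over $E$ and determines
$F$ up to a scalar, we have
$\tau_\sigma F \tau_\sigma^{-1} = \lambda_\sigma F$ for some
$\lambda_\sigma \in K^*$. Thus the ideal $I = (\psi_1, \dots, \psi_q)$
and its powers are invariant under every $\tau_\sigma$. This gives
condition (b) of Proposition~\ref{prop.indep}. Conjugating $F$ by
$\tau_\sigma \tau_\rho$, we also find that
\[ \sigma(\lambda_\rho) \lambda_\sigma =
c_{\sigma,\rho}^{m-1} \lambda_{\sigma\rho} \, . \]
Hence, $(m-1)[D] = 0$ and so $m \equiv 1 \pmod p$. This gives
condition (a). We conclude that $\psi_1, \dots, \psi_q$ are algebraically
independent over $K$, i.e., $\psi$ is dominant.
\end{proof}

\end{document}
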